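# Particle on an Inclined, Eccentric Orbit in the Throat of a Rapidly Spinning Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the scalar and gravitational radiation from a particle on an inclined, eccentric, stable orbit in the throat of a near-extremal Kerr black hole. To leading order, the flux in each mode is the time average of an explicit expression in Whittaker functions. The known formulae for the innermost stable circular orbit are a special case. We also bound the modes uniformly up to extremality, so that for almost every allowed inclination, including zero, the result holds for the total power. The fluxes reduce the adiabatic inspiral to two ordinary differential equations. The inclination freezes, while the eccentricity grows relative to the distance from the horizon.

## I. Introduction

A small body captured by a massive black hole generally follows an orbit that is neither circular nor equatorial. If the hole is nearly extremal, a three-parameter family of such orbits remains stable inside the long throat that forms outside the horizon. The enhanced symmetry of the throat [1] makes this one of the few strong-field regimes where radiation can be calculated by hand.

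Gralla, Porfyriadis and Warburton (GPW) [2] treated the innermost stable circular orbit (ISCO), building on the extremal calculation of Porfyriadis and Strominger [3]. With $\epsilon=\sqrt{1-a^2/M^2}$, they found that each mode sends power of order $\epsilon^{2/3}$ through the horizon and of order $\epsilon^{(4/3){\rm Re}\,h}$ to infinity, where $h$ is its conformal weight. They derived this for a scalar charge. Their gravitational formulae were carried over from [3] and confirmed numerically.

Analytic results also exist for quasi-circular inspiral [4], plunging and whirling orbits [5,6], and spinning bodies [7], all in the equatorial plane and all at fixed mode number. The non-equatorial geodesics are known [8,9]. To our knowledge, however, the radiation from inclined orbits and from stable eccentric orbits in the throat has been accessible only numerically [4,10,11].

In this article we solve that problem at leading order. Let $y=r/M-1$, and consider a stable orbit whose turning points are both of size $\eta=\epsilon^p$, with $0<p\le2/3$. The ISCO and its inclined counterparts have $p=2/3$. We show that the total power to infinity and through the horizon is
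$$
\mathcal P_{\infty,H}=\big\langle\, y\,C_{\infty,H}(y)\big\rangle_t+o(\eta). \tag{1}
$$
The brackets denote a time average over the radial motion. The coefficients, given in Eqs. (26)–(29), are almost periodic in $\log y$. They depend on the inclination but not on the eccentricity. The same mode functions give the loss of angular momentum and Carter constant.

Eq. (1) concerns the sum over all modes at finite $\epsilon$, so it requires estimates that are uniform in the mode numbers. These appear to be new even for the ISCO. They use a nonresonance condition, Eq. (10), which holds for equatorial orbits and for almost every allowed inclination. For the remaining inclinations we obtain each nonresonant mode, together with the bound $\mathcal P=O(\eta\log^2\epsilon)$. We do not treat eccentric orbits that approach the separatrix, and we perform no numerical computation.

The calculation combines matched asymptotic expansions [12] with a separation of time scales. In the throat the radial motion is slower than the polar motion by a factor $\eta^{1/2}$. An eccentric orbit therefore excites about $\eta^{-1/2}$ radial harmonics. Their number is an obstacle to numerical work [4], but it allows us to sum them analytically.

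Sec. II describes the orbits, and Sec. III derives the fluxes. Sec. IV evaluates the gravitational source and recovers the GPW formulae. Sec. V applies the results to inspiral. The appendix proves the uniform estimates. From now on $G=c=M=1$.

## II. Near-Extremal Orbits

We use Boyer-Lindquist coordinates, with $r_+=1+\epsilon$, $\Omega_H=a/2r_+$, $\zeta=r-ia\cos\theta$ and $\Sigma=|\zeta|^2$. Three radial variables will be useful:
$$
y=r-1=\epsilon\cosh u,\qquad x=\sqrt\Delta=\epsilon\sinh u. \tag{2}
$$
A geodesic has specific energy $E$, angular momentum $L$ and Carter constant $Q$. We set $K=Q+(L-aE)^2$. With a dot for the derivative in Mino time $\lambda$, its equations are
$$
\begin{aligned}
\dot y^2&=\mathcal R\equiv P^2-\Delta(r^2+K),& \dot t&=(r^2+a^2)P/\Delta-aT\sin\theta,\\
\dot\theta^2&=K-a^2\cos^2\theta-T^2,& \dot\phi&=aP/\Delta-T/\sin\theta .
\end{aligned} \tag{3}
$$
Here $T=aE\sin\theta-L/\sin\theta$ and $P=Ey^2+2Ey+P_0$, with $P_0=(2-\epsilon^2)E-aL$.

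### A. Throat Orbits

Since $\mathcal R>0$ at $y=0$, a stable bound orbit moving between $y_2$ and $y_1$ has
$$
\mathcal R=[g+(1-E^2)y](y_1-y)(y-y_2)(y-y_3),\qquad 0<y_3\le y_2\le y_1. \tag{4}
$$
By a *throat orbit* we mean a family of such geodesics with the following behavior as $\epsilon\to0$:

- The ratios $y_i/\eta$ converge, and $y_2/\eta$ has a positive limit.
- The Carter constant is within $O(\eta)$ of a fixed number in $[0,\tfrac12)$, which we continue to call $Q$.
- Either the orbit is spherical ($y_1=y_2$), or $(y_2-y_3)/\eta$ has a positive limit.

Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the $y_i$. Comparing powers of $y$ in (3) and (4) gives
$$
\begin{aligned}
g&=2-4E^2+(1-E^2)\sigma_1,\\
g\sigma_1&=4E^2-1-K+2EP_0+\epsilon^2+(1-E^2)\sigma_2,\\
g\sigma_2&=-4EP_0-2\epsilon^2+(1-E^2)\sigma_3,\\
g\sigma_3&=P_0^2+\epsilon^2(1+K).
\end{aligned} \tag{5}
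$$
The last equation shows that $P_0=O(\eta^{3/2})$. The second then gives $4E^2=1+K+O(\eta)$, and the third gives $P_0=O(\eta^2)$. At leading order, therefore,
$$
L=2E,\quad L^2=\tfrac43(1+Q),\quad g=\tfrac23(1-2Q),\quad \sigma_3=y_I^3+O(\eta^4), \tag{6}
$$
where $y_I^3=2\epsilon^2(1+Q)/(1-2Q)$. The triple root $y_I$ is the innermost stable spherical orbit, and $Q<\frac12$ corresponds to inclinations below about $25^\circ$ [9,14].

### B. Frequencies

Let $\varphi=\phi-\Omega_Ht$ and $f=\csc\theta-\frac12\sin\theta$. Up to corrections smaller by $O(\eta^{1/2})$, we have $P=Ly$, $T=-Lf$ and
$$
\dot t=\frac{2L}{y},\qquad \dot\varphi=L(f^2-1),\qquad \dot\theta^2=L^2(1-f^2)-1-\cos^2\theta. \tag{7}
$$
The radial frequency in $t$ is $\Omega_r\sim\eta^{3/2}$. The time average of a function $X(y)$ is
$$
\langle X\rangle_t=\int_{y_2}^{y_1}\frac{X\,dy}{y\sqrt{\mathcal R}}\bigg/\int_{y_2}^{y_1}\frac{dy}{y\sqrt{\mathcal R}}, \tag{8}
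$$
in which the first factor of (4) may be dropped.

Let $\Upsilon_\theta$ be the polar frequency in Mino time and $\Upsilon_\varphi$ the mean of $\dot\varphi$. In the limit (7) both depend only on $Q$. We have $\Upsilon_\varphi<0$, since $f^2<1$ on the orbit. The radiation is controlled by
$$
w=w_{mk}=\frac{m\Upsilon_\varphi+k\Upsilon_\theta}{L}. \tag{9}
$$
For the total flux we assume that there are constants $c,\tau>0$ with
$$
|w_{mk}|\ge c\,(|m|+|k|)^{-\tau}\quad\text{for all integers }(m,k)\ne(0,0). \tag{10}
$$
The ratio $\Upsilon_\varphi/\Upsilon_\theta$ is analytic in $Q$. Expanding (7) about the equator gives $-\sqrt{3/8}\,[1-Q/8+O(Q^2)]$. The ratio is not constant, so (10) holds for almost every $Q$. It also holds at $Q=0$, where the ratio is a quadratic irrational.

## III. Flux Calculation

We treat a scalar charge $q$ (spin weight $s=0$) and a mass $m_0$ ($s=-2$) together. The field, $\Phi$ or $\zeta^4\psi_4$, is a sum of modes $R(r)S(\theta)e^{im\phi-i\omega t}$ with $\omega=m\Omega_\phi+k\Omega_\theta+n\Omega_r$. The harmonics are normalized by $\int S^2\sin\theta\,d\theta=1$ and satisfy
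$$
\frac{\partial_\theta(\sin\theta\,\partial_\theta S)}{\sin\theta}+\Big[\Lambda-s^2-(U_\theta-s\cot\theta)^2-4a\omega s\cos\theta\Big]S=0, \tag{11}
$$
where $U_\theta=a\omega\sin\theta-m/\sin\theta$. Setting $R=x^{-s-1/2}\psi$ and using a prime for $d/du$, the radial Teukolsky equation [15] becomes, exactly,
$$
\psi''+\Big[U^2+2isU'-\Lambda-\tfrac14-\frac{s^2-\frac14}{\sinh^2u}\Big]\psi=0, \tag{12}
$$
$$
U=\frac{\omega(r^2+a^2)-am}{x}=\frac\kappa x+2\omega\tanh\frac u2+\omega x,\qquad \kappa=2r_+(\omega-m\Omega_H). \tag{13}
$$

Let $R^{\rm in}\to\alpha_H\Delta^{-s}e^{-i(\omega-m\Omega_H)r_*}$ at the horizon and $R^{\rm up}\to\alpha_\infty r^{-2s-1}e^{i\omega r_*}$ at infinity. Let $\mathcal W$ be the Wronskian of $\psi^{\rm in}$ and $\psi^{\rm up}$ in $u$. Up to a sign, the retarded amplitudes are [16]
$$
Z^{\infty,H}=\frac{\alpha_{\infty,H}}{\mathcal W\,\langle\dot t\rangle}\Big\langle e^{i\Theta}\,\mathcal O[R^{\rm in,up}S]\Big\rangle,\qquad \Theta=\omega t-m\phi. \tag{14}
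$$
The unlabeled brackets are Mino-time averages over the orbital torus. For the scalar, $\mathcal O=2q\Sigma$. For gravity, $\mathcal O$ is the operator (30). In both cases $x^{1/2}\mathcal O[RS]$ is a combination of derivatives of $\psi S$ in $u$ and $\theta$, with coefficients that are smooth on the torus uniformly in $\epsilon$.

A mode removes energy, angular momentum and polar action from the orbit at the rates $\omega\mathcal N$, $m\mathcal N$ and $k\mathcal N$ [12,17], where
$$
\mathcal N^\infty=\tfrac12\omega^{1+2s}|Z^\infty|^2,\qquad
\mathcal N^H=|Z^H|^2\times\begin{cases}\kappa/2,&s=0,\\[2pt] 128\,\kappa(\kappa^2+\epsilon^2)(\kappa^2+4\epsilon^2)/|\mathcal C|^2,&s=-2.\end{cases} \tag{15}
$$
Here $\mathcal C$ is the Teukolsky-Starobinsky constant, which we set to one for $s=0$. If the orbital frequencies are commensurate, we average over initial phases.

### A. Near and Far Solutions

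Fix $\ell$ and $m$, and let $\rho=|\kappa|+\epsilon$ tend to zero. Then $2\omega=m+O(\rho)$. The conformal weight is
$$
h=\tfrac12+\beta,\qquad \beta=\sqrt{\Lambda+\tfrac14-m^2}, \tag{16}
$$
with $\Lambda$ evaluated at $a\omega=m/2$. (The eigenvalue used in [2] is $\Lambda+m^2$.)

The relevant harmonics will have $|\kappa|\sim\eta\gg\epsilon$. Then $U\to m+\kappa/y$ in the near zone $y\sim|\kappa|$, and $U\to m+\omega y$ in the far zone $y\sim1/|\omega|$. Both limits of (12) are Whittaker equations, as in [3], and
$$
\begin{aligned}
\psi^{\rm in}&=z^{-1/2}W_{im+s,\beta}(z),& z&=-2i\kappa/y,\\
\psi^{\rm up}&=\tilde z^{-1/2}W_{im-s,\beta}(\tilde z),& \tilde z&=-2i\omega y .
\end{aligned} \tag{17}
$$
All powers take their principal values. The large-argument forms give
$$
|\alpha_H|=|2\kappa|^{s-1/2}e^{\pi m\,{\rm sgn}(\kappa)/2},\qquad |\alpha_\infty|=|2\omega|^{-s-1/2}e^{\pi|m|/2}. \tag{18}
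$$

App. A1 shows that the boundary conditions survive the limit. In particular, $|U|$ is large throughout the region $y\sim\epsilon$, so the ingoing wave crosses it without reflection. This is why the extremal and near-extremal problems agree, as observed in [2].

### B. Matching

Between the two zones the bracket in (12) equals $-\beta^2+O(\rho/y+|\omega|y)$. The $u$-integral of the error over $D\rho\le y\le1/(D|\omega|)$ is $O(1/D)$, however long this interval is. Sending $\rho\to0$ and then $D\to\infty$ therefore justifies matching to $y^{\pm\beta}$. For imaginary $\beta$ both powers are kept. For real $\beta$ we need only the power that grows in the direction of integration.

The connection formula is [20]
$$
W_{\nu,\beta}=\frac{\Gamma(2h-1)}{\Gamma(h-\nu)}M_{\nu,-\beta}+\frac{\Gamma(1-2h)}{\Gamma(1-h-\nu)}M_{\nu,\beta}, \tag{19}
$$
where $M_{\nu,\beta}(z)\sim z^{1/2+\beta}$ at small $z$. Define $\varpi=(-2i\kappa)^{2h-1}(-2i\omega)^{2h-1}$. Evaluating the Wronskian in the overlap gives
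$$
\begin{aligned}
\frac1{|\mathcal W|^{2}}&=|\varpi|\left|\frac{2h-1}{1-b}\,\frac{\Gamma(h-im-s)\Gamma(h-im+s)}{\Gamma(2h)^2}\right|^2,\\
b&=\frac{\Gamma(1-2h)^2}{\Gamma(2h-1)^2}\,\frac{\Gamma(h-im-s)\,\Gamma(h-im+s)}{\Gamma(1-h-im-s)\,\Gamma(1-h-im+s)}\,\varpi .
\end{aligned} \tag{20}
$$
Continuing $\psi^{\rm up}$ into the near zone and eliminating $M_{\nu,-\beta}$ with (19), we find
$$
\frac{\psi^{\rm up}}{\mathcal W}=-\frac{\Gamma(h-im-s)}{\Gamma(2h)\sqrt z}\left[M_{im+s,\beta}(z)+\frac b{1-b}\frac{\Gamma(1-h-im-s)}{\Gamma(1-2h)}W_{im+s,\beta}(z)\right]. \tag{21}
$$

For real $h$ one sets $b=0$. For $\beta=i\delta$ with $\delta>0$, which requires $m\neq0$, the reflection formula gives
$$
|b|=\frac{\cosh\pi(\delta+m)}{\cosh\pi(\delta-m)}\,e^{\pi\delta({\rm sgn}\,m+{\rm sgn}\,\kappa)}. \tag{22}
$$
This exceeds one for $m>0$ and is less than one for $m<0$. Hence $1-b$ stays away from zero for either sign of $\kappa$.

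A mode with exactly $h=\frac12$ is counted as real. Its overlap solutions are $1$ and $\log y$, and the logarithmic coefficients $1/\Gamma(\frac12-im\mp s)$ are nonzero. Thus $|\mathcal W|$ grows like $|\log\rho|$, and (21) holds with $b=0$.

### C. Sum over Radial Harmonics

Fix also $k$, with $w\ne0$. Let $\bar t(y)$ and $\bar\varphi(y)$ be the exact $\dot t$ and $\dot\varphi$, averaged over the polar motion at fixed $y$. Parameterize the radial motion by the angle $\xi$ with $\dot\xi=\Omega_r\bar t$, so that averages over $\xi$ are time averages.

The phase separates as $\Theta=\Theta_r+\Theta_\theta$, where $\dot\Theta_r=(\omega-m\Omega_H)\bar t-m\bar\varphi-k\Upsilon_\theta$. In the limit, $\Theta_\theta\to Lw\lambda-m\varphi(\lambda)$, with $\varphi$ given by (7). After the polar average, Eqs. (14) and (15) take the form
$$
\mathcal N=\pm\Big|\big\langle G(\kappa,\xi)\,e^{i\Theta_r}\big\rangle_\xi\Big|^2,\qquad
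\frac{d\Theta_r}{d\xi}=\frac{\kappa-\kappa_*(\xi)}{2r_+\Omega_r}. \tag{23}
$$
The change of variable puts a factor $1/\bar t$ into $G$, and
$$
\kappa_*=2r_+(m\bar\varphi+k\Upsilon_\theta)/\bar t=wy+O\big((|m|+|k|)\eta^{3/2}\big).
$$
A spherical orbit has no radial harmonics, and $\kappa=\kappa_*$ exactly.

For an eccentric orbit, $\Theta_r-n\xi$ is independent of $n$. It follows that, for any periodic functions $G_n$,
$$
\sum_n\Big|\big\langle G_ne^{i\Theta_r}\big\rangle_\xi\Big|^2\le C\sup_n\|G_n\|_{C^2}^2. \tag{24}
$$
To see this, expand $G_n$ in a Fourier series. Its $j$th coefficient is at most $C\sup_n\|G_n\|_{C^2}/(1+j^2)$. Apply Bessel's inequality in $n$ for each $j$, and add the resulting norms.

Now choose a compact interval $J$ that avoids zero and contains the limiting range of $\kappa_*/\eta$ in its interior. We proceed in three steps.

1. If $\kappa/\eta\notin J$, each integration by parts in $\xi$ gains a factor $\eta^{1/2}$. Eq. (A7) controls the amplitudes uniformly in $n$. By (24), these harmonics together contribute less than any power of $\eta$.

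2. If $\kappa/\eta\in J$, Secs. III A and III B apply uniformly, and the differential equation extends the approximation to $\xi$-derivatives. By (24) we may replace $G$ by its Whittaker form, which is smooth in $\kappa/\eta$.

3. Write $G(\kappa,\xi)=G(\kappa_*,\xi)+(\kappa-\kappa_*)G_1$. One integration by parts and (24) show that the second term is smaller than the size of $G$ by $\Omega_r/\eta\sim\eta^{1/2}$. The first term gives the Fourier coefficients of a single function of $\xi$. These are negligible outside $J$, as in step 1, so Parseval's identity applies.

We conclude that $\sum_n\mathcal N=\pm\langle|G(\kappa_*,\xi)|^2\rangle_\xi$ at leading order. Absorbing $|\kappa|^{1/2}$ into $G$ gives $\sum_n\kappa\mathcal N$ in the same way. Writing $\pm|G(\kappa_*,\xi)|^2=yF(y)$, we have
$$
\sum_n\mathcal N\simeq\langle yF\rangle_t,\qquad \sum_n\kappa\,\mathcal N\simeq w\,\langle y^2F\rangle_t. \tag{25}
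$$
The error in the first sum is $o(\eta)$ at the horizon and $o(\eta|\varpi|)$ at infinity. In the second it is smaller by a further factor $\eta$. Thus an eccentric orbit radiates, on average, as a sequence of spherical ones.

### D. Horizon and Infinity Flux

Three factors enter $|G|^2$ besides (20), (21) and the source:

- The factor $1/\bar t^{\,2}$ gives $y^2/4L^2$.
- The radial function is $(-2i\kappa)^{-1/2}y^{-s}$ times a Whittaker function, which gives $1/(2|w|y)$.
- Eqs. (15) and (18) give $2^{-2-2s}e^{\pi m\,{\rm sgn}\,w}/|\mathcal C|^2$ at the horizon and $2^{-2-2s}e^{\pi|m|}$ at infinity.

The result is
$$
F^H_{\ell mk}=\frac{e^{\pi m\,{\rm sgn}\,w}}{2^{5+2s}L^2w\,|\mathcal C|^2}\left|\frac{\Gamma(h-im-s)}{\Gamma(2h)}\right|^2\left|\mathscr M+\frac b{1-b}\frac{\Gamma(1-h-im-s)}{\Gamma(1-2h)}\mathscr W\right|^2, \tag{26}
$$
$$
F^\infty_{\ell mk}=\frac{{\rm sgn}(\omega)\,e^{\pi|m|}\,|\varpi|}{2^{5+2s}L^2|w|}\left|\frac{2h-1}{1-b}\,\frac{\Gamma(h-im-s)\Gamma(h-im+s)}{\Gamma(2h)^2}\,\mathscr W\right|^2. \tag{27}
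$$
The radius enters only through $\varpi$ and $b$, in which $\kappa=wy$ and $2\omega=m$ (or $2\omega=wy$ if $m=0$).

The constant $\mathscr W$ is the limiting polar average of $e^{i\Theta_\theta}\mathcal O[y^{-s}W_{im+s,\beta}(z)S]$, evaluated at $z=-2iw$. The constant $\mathscr M$ is the same average with $M$ in place of $W$. For the scalar,
$$
\begin{pmatrix}\mathscr W\\ \mathscr M\end{pmatrix}=2q\Big\langle e^{i(Lw\lambda-m\varphi)}(1+\cos^2\theta)S\Big\rangle_\theta\begin{pmatrix}W_{im,\beta}(-2iw)\\ M_{im,\beta}(-2iw)\end{pmatrix}, \tag{28}
$$
where $\langle\cdot\rangle_\theta$ is the Mino-time average over one polar period of (7).

For $m\neq0$ the power is of order $\eta$ at the horizon and $\eta^{2{\rm Re}\,h}$ at infinity. The GPW exponents therefore survive inclination and eccentricity. The sign of the horizon power is that of $mw$. Unlike a circular orbit, an inclined orbit has harmonics that deposit energy in the hole at leading order, namely those with $k/m>|\Upsilon_\varphi|/\Upsilon_\theta$.

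### E. Total Power

Under condition (10), App. A4 shows that (25) may be summed over $\ell,m,k$, and that the modes with $m=k=0$ contribute $o(\eta)$. This establishes Eq. (1), with
$$
C_H(y)=\sum_{\ell mk}\frac m2F^H_{\ell mk}(y),\qquad C_\infty(y)=\sum_{\ell mk:\ h\notin\mathbb R}\frac m2F^\infty_{\ell mk}(y). \tag{29}
$$
Each term is constant or periodic in $\log y$, and the terms decay uniformly faster than any power of $\ell+|k|$. The sums are therefore almost periodic. Replacing $m/2$ by $m$ or $k$ gives the loss of angular momentum or polar action.

The order $\eta$ is attained. Every mode carries nonnegative power to infinity, and the mode $(2,2,0)$ has complex weight and $w\ne0$. Its $|\mathscr W|^2$ is analytic in $\sqrt Q$ and is nonzero at $Q=0$ by the tables of [2]. It can therefore vanish only at isolated inclinations.

## IV. Gravitational Case

Let $A=P+\dot y$ and $B=\dot\theta+iT$. The Kinnersley components of the four-velocity are then $u_n=-A/2\Sigma$ and $u_{\bar m}=B/(\sqrt2\zeta)$. Define $\mathcal D=\partial_r-iU/x$ and $\mathcal L_j=\partial_\theta+U_\theta+j\cot\theta$. Integrating Teukolsky's source [15,16] against $RS/\Delta^2$ and moving the derivatives off the stress tensor gives
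$$
\begin{aligned}
\mathcal O&=\frac{m_0}2\Big[\frac{A^2}{\Delta^2\bar\zeta}\mathcal L_1\zeta^4\mathcal L_2-\frac{AB\bar\zeta}{\Delta}\Big(\mathcal D\frac{\zeta^4}{\bar\zeta^2}\mathcal L_2+\mathcal L_2\frac{\zeta^4}{\bar\zeta^2}\mathcal D\Big)+\frac{B^2}{\bar\zeta}\mathcal D\zeta^4\mathcal D\Big]\zeta^{-3}\\
&=\frac{m_0\zeta}{2\bar\zeta}\Big[\frac{A^2}{\Delta^2}\Big(\mathcal L_1-\frac{2ia\sin\theta}\zeta\Big)\mathcal L_2+B^2\Big(\mathcal D-\frac2\zeta\Big)\mathcal D\\
&\qquad\qquad-\frac{2AB}\Delta\Big(\mathcal D\mathcal L_2+\frac{a^2\sin2\theta}\Sigma\mathcal D-\frac{2r}\Sigma\mathcal L_2\Big)\Big].
\end{aligned} \tag{30}
$$

In the throat $A/\Delta\to L/y$ and $\mathcal D\sim1/y$. The terms containing $2/\zeta$ and $2r/\Sigma$ are therefore subleading. On functions $y^jX(z)$, the operator $y\mathcal D$ acts as $j-im+z/2-z\partial_z$. The Whittaker functions obey [20]
$$
(\tfrac z2-\nu-z\partial_z)W_{\nu,\beta}=W_{\nu+1,\beta},\qquad (\tfrac z2-\nu-z\partial_z)M_{\nu,\beta}=-(h+\nu)M_{\nu+1,\beta}. \tag{31}
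$$
Thus $\mathcal D$ takes $y^2W_{im-2,\beta}$ to $yW_{im-1,\beta}$, and takes the latter to $W_{im,\beta}$. We obtain
$$
\begin{aligned}
\mathscr W&=I_0W_{im-2,\beta}+I_1W_{im-1,\beta}+I_2W_{im,\beta},\\
\mathscr M&=I_0M_{im-2,\beta}-(h+im-2)\big[I_1M_{im-1,\beta}-(h+im-1)I_2M_{im,\beta}\big],\\
\begin{pmatrix}I_0\\ I_1\\ I_2\end{pmatrix}&=\frac{m_0}2\left\langle e^{i(Lw\lambda-m\varphi)}\,\frac\zeta{\bar\zeta}\begin{pmatrix}L^2(\mathcal L_1-2i\sin\theta/\zeta)\mathcal L_2S\\ -2LB\,(\mathcal L_2+\sin2\theta/\Sigma)S\\ B^2S\end{pmatrix}\right\rangle_\theta .
\end{aligned} \tag{32}
$$
All Whittaker functions have argument $-2iw$, and now $\zeta=1-i\cos\theta$, $B=\dot\theta-iLf$ and $U_\theta=-mf$. The remaining constant is [2,12]
$$
|\mathcal C|^2=\prod_{j=-2}^{1}\big[(h+j)^2+m^2\big]. \tag{33}
$$

### A. Agreement with the ISCO Calculation

At $Q=0$ only $k=0$ contributes, with $L^2=4/3$, $w=-3m/4$ and $B=-iL/2$. Then $z=3im/2$ and $\varpi=(3m^2y/2)^{2h-1}$. In the scalar case, $\frac m2yF$ is immediately the power found in [2].

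In the gravitational case we eliminate $W_{im,\beta}$ with the recurrence
$$
W_{im,\beta}=(2-\tfrac{im}2)W_{im-1,\beta}+(h^2-h-2+m^2+3im)W_{im-2,\beta}.
$$
Eq. (32) becomes
$$
\begin{aligned}
\mathscr W=-\frac{m_0}{12}\Big\{&2\big[(h^2-h+6-im)S+4(2i+m)S_\theta-4S_{\theta\theta}\big]W_{im-2,\beta}\\
&+\big[(4+3im)S-8iS_\theta\big]W_{im-1,\beta}\Big\}.
\end{aligned} \tag{34}
$$
The expression in braces is the quantity $\mathscr W_s$ of [2], and $\mathscr M$ reduces in the same way. The prefactors of the power become $-m_0^2/576$ at the horizon and $m_0^2/864$ at infinity. These are exactly the gravitational formulae that GPW postulated and confirmed numerically.

Because $C_{\infty,H}$ does not depend on eccentricity, the values computed for circular orbits in [4] apply to all equatorial throat orbits. Apart from oscillations, $\mathcal P_\infty\approx0.987\,m_0^2\langle y\rangle_t$ and $\mathcal P_H\approx-0.133\,m_0^2\langle y\rangle_t$. In terms of complete elliptic integrals with parameter $(y_1-y_2)/(y_1-y_3)$, Eq. (8) gives $\langle y\rangle_t=y_1\mathbf K/\boldsymbol\Pi(1-y_2/y_1)$.

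## V. Inspiral

We work in the adiabatic approximation, taking $m_0\to0$ before $\epsilon\to0$, and we assume (10). Varying the polar action $J_\theta=\oint\dot\theta\,d\theta/2\pi$, with $dE=dL/2$, gives
$$
dK=2\Upsilon_\theta\,dJ_\theta+2L\langle f^2\rangle_\theta\,dL.
$$
At leading order Eq. (5) then becomes
$$
g\,d\sigma_1=-2(\Upsilon_\varphi\,dL+\Upsilon_\theta\,dJ_\theta),\qquad g\,d\sigma_2=-2L\,dP_0,\qquad d\sigma_3=0.
$$
Each mode lowers $m_0P_0$ at the rate $[\kappa+O(\epsilon\omega)]\mathcal N$. Using both parts of (25), we find
$$
\frac{d\sigma_1}{dt}=-\langle\gamma y\rangle_t,\qquad \frac{d\sigma_2}{dt}=-\langle\gamma y^2\rangle_t,\qquad \gamma(y)=-\frac{2L}{gm_0}\sum_{\ell mk}w\,(F^H+F^\infty), \tag{35}
$$
where $F^\infty$ is again restricted to complex weights.

These equations determine the inspiral of a generic throat orbit. While the $y_i$ change by factors of order one, $Q$ changes by only $O(\eta)$. The inclination is therefore frozen, and it enters only through $\gamma$ and $y_I$. We have not evaluated $\gamma$ for $Q>0$.

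A spherical orbit has $\sigma_1=2y+y_I^3/y^2$ and $\sigma_2=y^2+2y_I^3/y$. The two equations (35) then coincide, so the orbit stays spherical, and
$$
\frac{dy}{dt}=-\frac{\gamma\,y}{2(1-y_I^3/y^3)}. \tag{36}
$$
At $Q=0$ we have $\gamma=3\sqrt3\,(C_\infty+C_H)/m_0$, which recovers Eqs. (13) and (14) of [4].

Suppose now that the oscillating part of $\gamma$ is neglected, as it was in [4]. Then (35) has the first integral
$$
\mathcal I=\int_{y_2}^{y_1}\sqrt{(y_1-y)(y-y_2)(y-y_3)}\;\frac{dy}y. \tag{37}
$$
Indeed, $d\mathcal I$ is proportional to $\langle y^2\rangle_t\,d\sigma_1-\langle y\rangle_t\,d\sigma_2$, which vanishes for constant $\gamma$. Together with $y_1y_2y_3=y_I^3$, this fixes the inspiral track without any knowledge of $\gamma$.

For $y_{1,2}=y\pm e$ with $e\ll y$, the quantity $e$ is the usual eccentricity at leading order, and $\mathcal I=\frac\pi2e^2\sqrt{y-y_3}/y$. Hence
$$
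e\propto\frac{y}{(y^3-y_I^3)^{1/4}}. \tag{38}
$$
The eccentricity decreases until $y=4^{1/3}y_I$ and then rises. In this approximation, the critical radius studied by Kennefick [18] therefore lies at $y=2\epsilon^{2/3}$ for equatorial orbits.

Well outside $y_I$, the ratio $e/y$ grows like $y^{-3/4}$. This accounts for the numerical observation in [4] that the eccentricity falls and yet becomes comparable to $y$. An orbit that starts at $y_0$ with eccentricity $e_0$ remains nearly spherical down to the scale $y_I$ only if $e_0\ll y_0^{1/4}y_I^{3/4}\propto\epsilon^{1/2}$.

## Appendix A: Uniform Bounds on the Modes

Throughout, $\epsilon$ is small, and $c$ and $C$ denote positive constants independent of $\epsilon$ and the mode. By complex conjugation we may take $\omega>0$. The cases $\omega=0$ and $\kappa=0$ follow by continuity. Given a number $N\ge2+\ell+\omega$, we call a quantity *tame* if it is bounded by $N^C$.

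We use two elementary facts. First, the min-max principle applied to (11) gives $|\Lambda|\le CN^2$ and
$$
\Lambda\ge\ell(\ell+1)-2\omega(|m|+|s|),\qquad \Lambda\ge c\ell^2\ \text{ if $\ell$ is large and }\omega\le\tfrac34\ell. \tag{A1}
$$
For the second bound, note that the term $a\omega\sin\theta$ changes the square root of the quadratic form by at most $\omega$.

Second, suppose that $\psi''+X\psi=0$, with ${\rm Re}\,X\le-\varkappa^2$ on an interval of half-length $d$. Then $|\psi|''\ge\varkappa^2|\psi|$, so at the center
$$
|\psi|\le\max|\psi|/\cosh\varkappa d. \tag{A2}
$$
Here and below, local bounds on a solution extend to its derivatives through the differential equation, at a tame cost.

### 1. Conserved Current and Asymptotic Zones

Define $R^\star=\bar R$ for $s=0$ and $R^\star=\Delta^2\,\overline{\mathcal D^4R}/|\mathcal C|$ for $s=-2$. By the Teukolsky-Starobinsky identities [12], this is an antilinear involution on solutions, and it exchanges outgoing and incoming waves.

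We have $|\mathcal C|\ge c$, because $|\mathcal C|\ge12\omega$ and $|\mathcal C|\simeq(\ell+2)!/(\ell-2)!$ for small $\omega$. After higher derivatives are eliminated with (12), the map $\psi\mapsto\psi^\star$ therefore has tame coefficients wherever $\coth u$, $U$ and the derivatives of $U$ are tame.

The current $j[\psi]=(\psi^\star\psi'-\psi^{\star\prime}\psi)/2i$ is conserved, and
$$
j[c_1\psi+c_2\psi^\star]=(|c_1|^2-|c_2|^2)\,j[\psi].
$$
Inserting the asymptotic forms shows that the fluxes (15) are $\pm j/2$ for $s=0$ and $\pm8j/|\mathcal C|$ for $s=-2$.

Now normalize $\psi^{\rm in}$ and $\psi^{\rm up}$ to $|j|=1$. Mode stability [13] ensures that $\mathcal W\ne0$. Set
$$
\mathcal T=2/\mathcal W,\qquad \chi^\infty=\mathcal T\psi^{\rm in},\qquad \chi^H=\mathcal T\psi^{\rm up}.
$$
In the basis $(\psi^{{\rm up}\star},\psi^{\rm up})$, the coefficients of $\chi^\infty$ have squared moduli $1$ and $1-{\rm sgn}(\kappa)|\mathcal T|^2$. The same holds for $\chi^H$ in the basis $(\psi^{{\rm in}\star},\psi^{\rm in})$. We will prove that both functions obey
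$$
|\chi|\le\big(2+\ell+\omega+|\kappa|/y\big)^C\,\big[1+\log_+(y/\rho)\big],\qquad 2\epsilon\le y\le1. \tag{A3}
$$

Define $u_\pm$ by $x_-=|\kappa|N^{-c_0}$ and $x_+=(1+1/\omega)N^{c_0}$, with $c_0$ a large constant. For the inner zone, assume that $|\kappa|\ge\epsilon$. The first term of (13) dominates for $u\le u_-$, and the last dominates for $u\ge u_+$. In each zone $|U|$ increases toward the boundary.

Let $Y=U+isU'/U$. The function $Y^{-1/2}\exp(-i\int Y\,du)$ has modulus $|Y|^{-1/2}|U|^s$. It solves (12) up to the residual potential
$$
-\Lambda-\tfrac14+s^2\frac{U'^2}{U^2}+Y^{1/2}(Y^{-1/2})''-\frac{s^2-\frac14}{\sinh^2u}.
$$
This is $O(N^2)$ in both zones. The double poles at $u=0$ cancel, and there is no simple pole because $U\sinh u$ and $Y\sinh u$ are even.

Since $s\le0$, the Volterra kernel for the relative error [20], taken from either boundary, is $O(N^2/|U|)$. Its integral is of the same order. Our function therefore approximates multiples of $\psi^{\rm in}$ and $\psi^{{\rm up}\star}$ with relative error $O(N^2/|U|)$, uniformly in $\epsilon$. Together with the involution, this justifies (17) and (18).

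These multiples have $|j|$ comparable to $1/|\mathcal C|$. Hence $\psi^{\rm in}$ and $\psi^{{\rm in}\star}$ have tame data at $u_-$, and $\psi^{\rm up}$ and $\psi^{{\rm up}\star}$ have tame data at $u_+$. It follows that
$$
|\chi|+|\chi'|\le N^C(1+|\mathcal T|)\quad\text{at }u_\pm. \tag{A4}
$$

### 2. Growth Across the Throat

From (13),
$$
U'\,\frac{\sinh^2u}{\cosh u}=-\frac\kappa\epsilon+2\omega(1-{\rm sech}\,u)+\omega\epsilon\sinh^2u .
$$
Thus $U$ is increasing if $\kappa<0$, and is positive with a single minimum if $\kappa>0$. In either case $V=U^2-\Lambda-\frac14$ first decreases and then increases. There is at most one barrier, by which we mean an interval with $V\le0$.

Let $\mu$ solve $\mu''=(s^2-\frac14)\mu/\sinh^2u$ with $\mu(\infty)=1$. It is positive (for $s=0$, by Sturm comparison with $\sqrt u$) and monotone. Near $u=0$ it is bounded above and below by powers of $u$, so $\mu^{\pm1}$ and $\mu'$ are tame for $u\ge u_-$. The function $v=\chi/\mu$ satisfies
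$$
(\mu^2v')'=-\mu^2(V+2isU')v.
$$

Where $V>0$, consider $\mathcal E=\mu^4(|v'|^2+V|v|^2)$. Its derivative is
$$
\mathcal E'=(\mu^4V)'|v|^2+4sU'\mu^4\,{\rm Im}(\bar v'v).
$$
Moving inward from either of $u_\pm$ toward the minimum of $V$, we find
$$
d\log\mathcal E\le4\,|d\log\mu|+2|s|\,\big|d\log(|U|+\sqrt V)\big|.
$$
So $\mathcal E$ grows by at most a tame factor, provided that $1/|U|$ is tame where $V>0$.

That condition holds if $\Lambda\ge0$. It also holds if $\Lambda<0$ and $\kappa>0$, since then $\omega\ge\frac34$ by (A1) and $U\ge2\omega\tanh(u/2)$.

Inside the barrier, $(\mu^2|v|')'\ge0$, so $\mu^2|v|'$ lies between its values at the two ends. Therefore $\big||v|'\big|\le N^C(1+|\mathcal T|)$ on all of $[u_-,u_+]$. Whenever $\Lambda\ge0$ or $\kappa>0$, Eq. (A4) thus implies
$$
|\chi(u)|\le N^C(1+|\mathcal T|)(1+u-u_-). \tag{A5}
$$
Taking $N=2+\ell+\omega+|\kappa|/y$, this gives (A3) once $\mathcal T$ is bounded.

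### 3. The Transmission Coefficient

There are four cases. The second uses the fact that superradiant modes of high angular momentum meet a barrier, which also underlies the estimates at fixed $a<M$ in [19].

*(a) $\kappa\ge\epsilon$.* Current conservation gives $|\mathcal T|\le1$.

*(b) $\kappa\le-\epsilon$, with $\ell$ large or $\omega$ small.* Here $0<\omega<m/2$ and $\Lambda\ge c\ell^2$. To bound $\mathcal T$ we take $N=2+2\ell$.

We can write $U=\omega(r^2-r_0^2)/x$, with $\omega r_0^2\le m$. Since $dr=x\,du$, we have $0\le U\le C\ell d$ within a small $u$-distance $d$ beyond $r_0$. The interval on which $U^2\le\Lambda/2$ therefore has length bounded below. Its length tends to infinity as $\omega\to0$ at fixed $\ell$. It begins at a point where $|\kappa|/x\ge\sqrt{\Lambda/2}$, hence within $C\log N$ of $u_-$.

Take the first stretch of length $d$ of this interval, and apply (A5) and (A2) to its outer half. Evaluating $j[\chi^\infty]$ there gives, for large $\ell d$,
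$$
|\mathcal T|^2\le N^C(1+d)^2e^{-c\ell d}(1+|\mathcal T|)^2. \tag{A6}
$$
This forces $|\mathcal T|\le1$, either for fixed $d$ and large $\ell$, or for bounded $\ell$ and large $d$.

*(c) $|\kappa|<\epsilon$, with $\ell$ large.* We must replace the inner half of (A4). Put $\nu=\kappa/\epsilon$. In the variable $\sqrt\Lambda\,u$, Eq. (12) tends to a modified Bessel equation as $\ell\to\infty$. Up to normalization, $\psi^{\rm in}\to\sqrt u\,I_{-s-i\nu}(\sqrt\Lambda\,u)$.

Redefine $u_-=c_1/\sqrt\Lambda$, with $c_1$ a large constant. This point lies in the barrier, and there the logarithmic derivative of $\psi^{\rm in}/\mu$ is close to $\sqrt\Lambda$. Also $1/|\psi^{\rm in}(u_-)|$ is tame, because $\psi^{\rm in}$ carries unit current.

The Wronskian of $\psi^{\rm in}$ with either $\chi$ has modulus at most two. Hence at $u_-$,
$$
|v'-\sqrt\Lambda\,v|\le\tfrac12\sqrt\Lambda\,|v|+N^C,\qquad\text{so}\qquad |v|'\ge\tfrac12\sqrt\Lambda\,|v|-N^C.
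$$
But $\mu^2|v|'$ increases through the barrier, and at the outer end it is at most $N^C(1+|\mathcal T|)$. This restores (A4) at $u_-$, and with it (A5). Since $V\le-c\ell^2$ on a fixed interval of small $u$, Eq. (A6) again gives $|\mathcal T|\le1$.

*(d) The remaining modes.* These have bounded $\ell$. Either $\rho$ is small, or $\omega$ lies in a compact subset of $(0,m/2)$.

For small $\rho$ it suffices to consider sequences along which $\rho\to0$ and $\nu$ has a finite or infinite limit. If $|\nu|\to\infty$, Sec. III B applies. If $\nu$ stays finite, the near solution is instead [12]
$$
R^{\rm in}\propto(y-\epsilon)^{-s-\frac{i\nu}2}(y+\epsilon)^{-s+\frac{i\nu}2-im}\,{}_2F_1\Big(h-im-s,\,1-h-im-s;\,1-s-i\nu;\,\frac{\epsilon-y}{2\epsilon}\Big).
$$
The coefficient of its leading large-$y$ behavior is nonzero. In $b$, the factor $(-2i\kappa)^{2h-1}$ is replaced by
$$
(2\epsilon)^{2h-1}\,\Gamma(h+im-i\nu)/\Gamma(1-h+im-i\nu).
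$$
For complex $h$ the modulus of this factor lies between $e^{-\pi\delta}$ and $e^{\pi\delta}$. As in (22), $|b|$ stays away from one. The matched solutions then show that $\mathcal T$ is bounded, and that $\chi$ is bounded on the part of $2\epsilon\le y\le1$ with $y\ge c|\kappa|$.

For the compact frequency range we use a theorem of Teixeira da Costa [13]. It states that, at fixed $s,\ell,m$, the transmission coefficient is bounded uniformly in $|a|\le M$ on compact sets of real frequencies that avoid $0$ and $m\Omega_H$. Here $|\kappa|\ge c$, so $[u_-,u_+]$ has bounded length for fixed $N$, and (A4) bounds $\chi$ on it.

In both situations the points not yet covered lie in the inner zone of App. A1, with $N$ fixed. There $\chi$ is a bounded combination of $\psi^{\rm in}$ and $\psi^{{\rm in}\star}$, each of which is bounded by a power of $|U|$. This completes the proof of (A3).

### 4. Convergence of the Mode Sum

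Now take $N=2+\ell+\omega+|\kappa|/\eta$ and $\mathscr L=1+\log_+(\eta/\rho)$. By (A3), $|\chi|\le N^C\mathscr L$ near the orbit. The normalization of $S$ and Eq. (11) make $S$ tame away from the poles. Define
$$
\mathbf v=(\chi,\chi'/N)\otimes(S,S_\theta/N).
$$
Eqs. (14) and (15) give $|\mathcal N|=\eta\,|\langle\mathbf c\cdot\mathbf v\,e^{i\Theta}\rangle|^2$, where $\mathbf c$ and each of its derivatives on the torus are $O(N^2)$.

Along the geodesic,
$$
\frac d{d\lambda}\big(\mathbf v\,e^{i\Theta}\big)=N\mathsf A\,\mathbf v\,e^{i\Theta},
$$
where the $4\times4$ matrix $\mathsf A$ is bounded together with its derivatives. Dropping terms of order $1/N$ from its entries, its eigenvalues are $i/N$ times
$$
UP/x-U_\theta T\pm\dot u\,p_u\pm\dot\theta\,p_\theta,\qquad p_u^2=U^2-\Lambda,\quad p_\theta^2=\Lambda-U_\theta^2.
$$

Let $N$ be large, fix a small $c_2>0$, and divide the torus with a smooth partition of unity. Where $p_u^2$ or $p_\theta^2$ is below $-c_2N^2$, Eq. (A2) makes $\mathbf v/\mathscr L$ exponentially small in $N$.

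Where both exceed $-2c_2N^2$, we have $|U|\ge cN$. This follows from (13) if $|\kappa|/\eta\gg\ell$, and from (A1) otherwise. Moreover,
$$
U_\theta^2+|p_u|^2+|p_\theta|^2\le U^2+8c_2N^2,\qquad T^2+\dot u^2+\dot\theta^2=P^2/x^2-\Sigma.
$$
The first relation says that the wave is nearly null, and the second that the particle is timelike. Since $P/x$ is bounded and $\Sigma\ge1$, the Cauchy-Schwarz inequality keeps all four eigenvalues away from zero. So $\mathsf A^{-1}$ is bounded on this region.

Integration by parts along the flow replaces $\mathbf c$ by $-N^{-1}d(\mathbf c\,\mathsf A^{-1})/d\lambda$. Repeating it gains any power of $N$. Further integrations by parts in the polar angle each gain $N/|k|$. For any $i$ and $j$ we may therefore write
$$
|\mathcal N|=\eta\,\Big|\big\langle G_ne^{i\Theta_r}\big\rangle_\xi\Big|^2,\qquad \|G_n\|_{C^i}\le C_{ij}\,(N+|k|)^{-j}\mathscr L. \tag{A7}
$$
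With $N_0=1+\ell+|k|$, Eq. (24) now gives, for every $Q$,
$$
\sum_n(N+|k|)\,|\mathcal N|\le C_j\,\eta\,N_0^{-j}\log^2\epsilon. \tag{A8}
$$

It remains to remove the logarithm when (10) holds. If $N_0\ge|\log\epsilon|$, it is absorbed by increasing $j$.

If $N_0<|\log\epsilon|$ and $(m,k)\ne(0,0)$, then (10) gives $|\kappa_*|\ge c\eta N_0^{-\tau}$. Harmonics with $|\kappa|$ above half this bound have $\mathscr L\le CN_0$. For the others the radial phase is nonstationary. One integration by parts in $\xi$ then gains $\eta^{1/2}N_0^C$, which beats the logarithm.

If $m=k=0$, then $\kappa_*=0$. Harmonics with $|\kappa|\ge\eta^{5/4}$ gain $\eta^{1/4}$ on integration by parts. For the others, $U\to0$ on $\eta^{9/8}\le y\le\eta^{7/8}$. Eqs. (A2) and (A3) then suppress $\chi$ on the orbit by a power of $\eta$. These modes contribute $o(\eta)$ in total.

Thus (A8) holds without the logarithm. Each $F$ retained in (29) and (35) is constant or periodic in $\log y$. Each of its values is therefore a limit of the exact $\mathcal N/y$ for spherical orbits, and is $O(N_0^{-j})$ as well. Each omitted mode is $o(\eta)$. Dominated convergence allows (25) to be summed over $\ell$, $m$ and $k$, which proves Eqs. (1) and (35).
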